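\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,tikz-cd}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\def\bD{\mathbf{D}}
\def\Dbc{\mathbf{D}^{\mathrm{b}}_{\mathrm{c}}}
\def\bbD{\mathbb{D}}
\def\bA{\mathbb{A}}
\def\bL{\mathbb{L}}
\def\bP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_{\mathrm{m}}}
\def\T{\mathrm{T}}
\def\B{\mathrm{B}}
\def\rH{\mathrm{H}}
\def\cB{\mathscr{B}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
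\def\cG{\mathscr{G}}
\def\cO{\mathscr{O}}
\def\cl{\mathrm{cl}}
\def\id{\mathrm{id}}
\def\pt{\mathrm{pt}}
\def\ev{\mathrm{ev}}
\def\et{\textnormal{\'et}}
\def\ind{\mathrm{ind}}
\def\Bun{\mathrm{Bun}}
\def\Cons{\mathrm{Cons}}
\def\Crit{\mathrm{Crit}}
\def\Iso{\mathrm{Iso}}
\def\Nilp{\mathrm{Nilp}}
\def\SL{\mathrm{SL}}
\def\Sm{\mathrm{Sm}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Dimensional reduction and period sheaves via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dimensional reduction theorem for perverse pullbacks, due to Khan, Kinjo, Park and Safronov, in its full generality. A theorem of Nori reduces the statement to the triviality of one local system of rank one. This local system is trivial because any two charts of the same size are \'etale locally isomorphic. We also shorten the construction of period sheaves by the same authors, using the simple connectedness of $\Bun_{\SL_N}$ in place of the motivic filtration on $K$-theory.
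\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Perverse pullbacks}

Let $\pi\colon X\to B$ be a morphism of derived Artin stacks with an oriented relative exact $(-1)$-shifted symplectic structure. Locally $X$ is the relative critical locus of a function on a smooth $B$-scheme. Khan, Kinjo, Park and Safronov \cite{KKPS1} glued the resulting vanishing cycle functors into the \emph{perverse pullback} $\pi^\varphi\colon \Dbc(B)\to\Dbc(X)$. In the sequel \cite{KKPS2} they showed that ordinary pullbacks can be recovered from perverse ones, and they used perverse pullbacks to define period sheaves. This paper gives simpler proofs of these two results. We use the basic properties of $\pi^\varphi$ from \cite{KKPS1}, and no result of \cite{KKPS2}.

\subsection*{Dimensional reduction}

Our main subject is \cite[Theorem 4.1]{KKPS2}.

\begin{maintheorem}[Theorem \ref{thm:dimred}]\label{main:dimred}
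Let $g\colon Y\to B$ be a geometric morphism of derived stacks, locally of finite presentation, where $B^{\cl}$ is a higher Artin stack locally of finite type. Write $\tau\colon\T^*[-1](Y/B)\to Y$ for the projection and put $\pi=g\tau$. There are canonical isomorphisms of functors $\Dbc(B)\to\Dbc(Y)$
\[\tau_!\pi^\varphi\cong g^*[\dim(Y/B)],\qquad \tau_*\pi^\varphi\cong g^![-\dim(Y/B)].\]
\end{maintheorem}

The local statement, for the zero locus of a section of a vector bundle, is due to Davison \cite[Theorem A.1]{Davison}. Kinjo \cite{Kinjo} glued Davison's isomorphisms when $B$ is a point and $Y$ is a quasi-smooth $1$-Artin stack. The general proof in \cite{KKPS2} deforms $g$ to the zero section of its normal bundle. It then develops a Fourier transform for perfect complexes, defines the isomorphism by means of a resolution, and proves independence of the resolution by tracing it back to the stabilization isomorphism for vanishing cycles.

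We need none of these constructions. Put $\Phi_g=\tau_!\pi^\varphi[-\dim(Y/B)]$. The proof has three steps.
\begin{enumerate}
\item Smooth locally, $g$ is a closed immersion followed by a smooth morphism. Each such \emph{chart} gives a local isomorphism $\Phi_g\cong g^*$. In particular, $L=\Phi_g(R_B)$ is a local system of rank one.
\item The functor $g^*$ is rigid: a trivialization of $L$ extends to an isomorphism $\Phi_g\cong g^*$, with all higher coherences. The reason is that $\Phi_g$ is exact for the \emph{standard} $t$-structure, so Nori's theorem \cite{Nori} reduces the question to stalks of sheaves.
\item Two charts with the same relative dimensions are \'etale locally isomorphic, so they give the same trivialization of $L$. Charts of one sufficiently large size cover any quasi-compact open substack of $Y$. Hence $L$ is trivial.
\end{enumerate}
The isomorphisms attached to charts of different sizes may differ by a scalar, but this scalar never has to be computed.

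Each step has antecedents. The first rests on Davison's theorem, which we reprove with conic sheaves in the spirit of \cite[Section 3.7]{KS}, \cite{KinjoVirtual} and \cite[Section 4.1]{KKPS2}. Tubach \cite{Tubach} uses a version of Nori's theorem to obtain $\infty$-categorical coherence in a different setting, and \cite{KKPS1,KKPS2} use the perverse heart in a similar way. The comparison of charts is a variant of the \'etale local uniqueness of \emph{minimal} charts of derived schemes \cite[Theorem 4.2]{BBJ}, \cite[Proposition 2.3]{Kinjo}. Unlike minimality, having a given size is an open condition, and this is what makes it useful for gluing.

\subsection*{Period sheaves}

The second result of \cite{KKPS2} that we reprove is the construction of the functors predicted in \cite{BZSV}.

\begin{maintheorem}[Theorem \ref{thm:period}]\label{main:period}
Let $\Sigma$ be a connected smooth projective curve with a square root $K_\Sigma^{1/2}$, and let $G=G_1\times G_2$ be a connected reductive group. Let $G\times\Gm$ act on a quasi-separated smooth symplectic scheme $M$, with symplectic form invariant under $G$ and of weight $2$ under $\Gm$. An anomaly trivialization determines an orientation of $\Bun_G^M(\Sigma)\to\Bun_G(\Sigma)$, and hence an induction functor
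\[\ind_M^{G_1\to G_2}\colon\bD_{\Nilp}(\Bun_{G_1}(\Sigma))\longrightarrow\bD_{\Nilp}(\Bun_{G_2}(\Sigma)).\]
\end{maintheorem}

The work lies in the orientation. In \cite[Section 5.2]{KKPS2} it comes from a homotopy coherent Riemann--Roch formula, proved with the motivic filtration on $K$-theory. We obtain the case of that formula which is needed from the universal family over $\Bun_{\SL_N}(\Sigma)$. This stack is simply connected, so the coherence is automatic. The rest of the construction follows \cite{KKPS2}. We do not revisit the other results of that paper, such as the microsupport estimate and the further compatibilities of dimensional reduction.

\subsection*{Conventions}

The ground field is $\CC$, and points are $\CC$-points. Sheaves have coefficients in an arbitrary field $R$. In Section \ref{sect:period} and Theorem \ref{main:period} it is algebraically closed of characteristic zero, as in \cite[Section 5]{KKPS2}. Gradings are cohomological. We write \emph{lfp} for ``geometric and locally of finite presentation'', and $\dim g=\dim(Y/B)$ for the rank of $\bL_{Y/B}$. The classical truncation of every derived stack below is a higher Artin stack locally of finite type.

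\section{Background}

This section collects the results used in the proof of Theorem \ref{main:dimred}.

\subsection{Constructible sheaves}\label{sect:sheaves}

For an affine scheme $S$ let $\bD(S)=\mathrm{Ind}\,\Dbc(S)$. The $\infty$-categories $\Dbc\subset\bD$ extend to stacks by smooth descent, depend only on classical truncations, and $\bD$ carries the six operations \cite[Sections 1.2 and 2.2]{KKPS1}. We write $\Cons(X)$ for the heart of the standard $t$-structure on $\Dbc(X)$ and $\bbD$ for Verdier duality. For $p$ smooth we put $p^\dag=p^*[\dim p]\cong p^![-\dim p]$.

A \defterm{vector bundle stack} is the total space of a perfect complex of Tor-amplitude $\leq0$. If $w$ is a torsor under a vector bundle stack, then $w$ is smooth and the counit $w_!w^!\to\id$ is invertible. This is \emph{homotopy invariance}; see \cite[Proposition A.10]{Khan}.

For a function $f$ on a scheme $X$, let $k$ be the inclusion of the closed subset $\{\Re f\leq0\}$ of $X(\CC)$. The vanishing cycle functor is
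\[\varphi_f\cF=(k_*k^!\cF)|_{f^{-1}(0)},\]
which we extend by zero to $X$. It commutes with smooth pullback and with $\bbD$. We put $\phi_f=\bigoplus_{c\in\CC}\varphi_{f-c}$.

\begin{theorem}[{\cite[Theorem 3(b)]{Nori}}]\label{thm:Nori}
For an affine scheme $S$ of finite type, the natural functor $\mathbf{D}^{\mathrm{b}}(\Cons(S))\to\Dbc(S)$ is an equivalence.
\end{theorem}

By the universal property of the bounded derived $\infty$-category \cite[Section 7.4]{BCKW}, it follows that restriction to $\Cons(S)$ is fully faithful on exact functors from $\Dbc(S)$ to a stable $\infty$-category.

\subsection{Perverse pullbacks}

By a \defterm{symplectic fibration} we mean an lfp morphism $\pi\colon X\to B$ with a relative exact $(-1)$-shifted symplectic structure and an orientation, that is, a square root of the graded line bundle $\det\bL_{X/B}$. Given a symplectic fibration $X\to U$ and an lfp morphism $p\colon U\to B$, the \defterm{symplectic pushforward} $p_*X\to B$ is the zero locus of the moment map $X\to\T^*(U/B)$ \cite{Park}. It is oriented by tensoring the given square root with $\det\bL_{U/B}$.

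\begin{theorem}[{\cite[Sections 5 and 6]{KKPS1}}]\label{thm:KKPS}
A symplectic fibration $\pi\colon X\to B$ defines an exact functor $\pi^\varphi\colon\Dbc(B)\to\Dbc(X)$, unchanged by base change to $B^{\cl}$. It is functorial in the orientation, with $-1$ acting by $-1$, and it has the following properties.
\begin{enumerate}
\item If $X=\R\Crit_{U/B}(f)$ for a smooth morphism of affine schemes $q\colon U\to B$, with its canonical orientation, then $\pi^\varphi\cong(\phi_fq^\dag-)|_X$.
\item Perverse pullback commutes with $\dag$-pullback along smooth base changes $B'\to B$. These isomorphisms are coherent, so that $\pi^\varphi$ is the limit of the perverse pullbacks over the affine schemes smooth over $B$.
\item Let $X'\xleftarrow{q'}N\xrightarrow{q}X$ be an exact Lagrangian correspondence over $B$, with $q$ smooth and $q'$ an isomorphism on classical truncations. For the induced orientation of $\pi'\colon X'\to B$ we have $\pi'^\varphi\cong q'_*q^\dag\pi^\varphi$.
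\item Let $\overline\pi\colon p_*X\to B$ be the pushforward of $\pi\colon X\to U$ along $p\colon U\to B$, and let $r\colon p_*X\to X$ be the natural map. There are isomorphisms
\[\gamma_p\colon\pi^\varphi p^\dag\cong r_*\overline\pi^\varphi\quad(p\text{ smooth}),\qquad \varepsilon_p\colon\overline\pi^\varphi p_*\cong r^\dag\pi^\varphi\quad(p\text{ a closed immersion}).\]
\item The isomorphisms in (2) and (3) respect composition. They carry $\gamma_p$ to $\gamma_{pf}$ for $f\colon U'\to U$ \'etale, and $\varepsilon_p$ to $\varepsilon_{p'}$ for $p'$ an \'etale base change of $p$.
\item There are Thom--Sebastiani isomorphisms $\pi_1^\varphi(-)\boxtimes\pi_2^\varphi(-)\cong(\pi_1\times\pi_2)^\varphi(-\boxtimes-)$, compatible with (2)--(4).
\end{enumerate}
\end{theorem}

These statements are contained in Theorem 5.23 and Propositions 5.20, 6.9 and 6.10 of \cite{KKPS1}, in the numbering by which \cite{KKPS2} refers to them. We use (6) only to single out a canonical isomorphism in Theorem \ref{main:dimred}.

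\subsection{Shifted cotangent bundles}\label{sect:cotangent}

For $g\colon Y\to B$ lfp, the symplectic fibration $\T^*[-1](Y/B)\to B$ is the pushforward along $g$ of $\id_Y$ with the zero symplectic structure. Its canonical orientation is therefore the pullback of $\det\bL_{Y/B}$. For a second lfp morphism $a\colon V\to Y$, pushforwards compose, which gives
\begin{equation}\label{eq:push}
\T^*[-1](V/B)\cong g_*\T^*[-1](V/Y).
\end{equation}
The map $a^*\bL_{Y/B}\to\bL_{V/B}$ also defines an exact Lagrangian correspondence over $B$
\begin{equation}\label{eq:corr}
\T^*[-1](V/B)\longleftarrow\T^*[-1](Y/B)\times_YV\longrightarrow\T^*[-1](Y/B).
\end{equation}
It is obtained by applying $g_*$ to the unit of the adjunction $a^*\dashv a_*$ of \cite[Theorem A]{Park}.

We will apply Theorem \ref{thm:KKPS}(3) and (4) to \eqref{eq:corr} and \eqref{eq:push}. In each case the line bundles underlying the induced and the canonical orientation are identified by $\det\bL_{V/B}\cong a^*\det\bL_{Y/B}\otimes\det\bL_{V/Y}$. Both squaring maps are built from this isomorphism by the standard rules for determinants of duals and shifts. So they agree up to a nonzero constant that depends only on the ranks of the three complexes, and that is $1$ for \'etale $a$ in \eqref{eq:corr}. We fix square roots of these constants once and for all, with $\sqrt1=1$, and rescale. This identifies the orientations, compatibly with \'etale localization. The values of the constants will play no role.

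\section{Rigidity of pullback functors}

Here we show that a functor which is locally isomorphic to a pullback is determined by its value on the constant sheaf. No symplectic geometry is involved. We write $\Iso$ for the space of isomorphisms.

\begin{lemma}\label{lem:rigid}
Let $h\colon Z\to S$ be a morphism from a stack to an affine scheme. Let $\Psi\colon\Dbc(S)\to\bD(Z)$ be a functor that becomes isomorphic to $h^*$ on a smooth cover of $Z$. Then evaluation at the constant sheaf
\[\Iso(\Psi,h^*)\longrightarrow\Iso(\Psi(R_S),R_Z)\]
is an equivalence of discrete spaces.
\end{lemma}
\begin{proof}
The functor $\Psi$ is exact and sends $\Cons(S)$ to $\Cons(Z)$, since both properties can be tested on the cover. By Theorem \ref{thm:Nori} we may replace $\Psi$ and $h^*$ by the functors of ordinary categories $\Cons(S)\to\Cons(Z)$ that they induce. Both sides are then the global sections of sheaves of sets on the smooth site of $Z$. So we may assume that $\Psi=h^*$.

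An automorphism of $R_Z$ is a locally constant function $Z\to R^\times$, and such a function acts on $h^*$. This proves surjectivity. For injectivity, let $\theta$ be an automorphism of $h^*$ that is the identity on $R_S$. Fix a point $z\in Z$, and let $\delta$ be the skyscraper sheaf with stalk $R$ at $s=h(z)$. Naturality for $R_S\to\delta$ shows that $\theta_\delta$ is the identity at $z$. For $\cF\in\Cons(S)$, every linear form $\lambda$ on $\cF_s$ is the stalk of a morphism $\cF\to\delta$. Naturality gives $\lambda\circ(\theta_\cF)_z=\lambda$ for all $\lambda$, so $(\theta_\cF)_z=\id$.
\end{proof}

Now let $g\colon Y\to B$ be a morphism of stacks with $B$ classical. Let $\Sm_B$ be the $\infty$-category of affine schemes smooth over $B$ and smooth $B$-morphisms. For $S\in\Sm_B$ write $g_S\colon Y_S\to S$ for the base change. A \defterm{compatible family} is a natural transformation $\Psi_S\colon\Dbc(S)\to\bD(Y_S)$ of functors on $\Sm_B^{\mathrm{op}}$, with $*$-pullbacks as transition maps. Its limit is a functor $\Psi\colon\Dbc(B)\to\bD(Y)$. For example, the functors $g_S^*$ form a compatible family with limit $g^*$.

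\begin{proposition}\label{prop:rigid}
Let $(\Psi_S)$ be a compatible family such that each $\Psi_S$ is isomorphic to $g_S^*$ on a smooth cover of $Y_S$. Then evaluation at the constant sheaf is an equivalence
\[\Iso\big((\Psi_S),(g_S^*)\big)\xrightarrow{\ \sim\ }\Iso(\Psi(R_B),R_Y).\]
In particular, a trivialization of $\Psi(R_B)$ determines an isomorphism $\Psi\cong g^*$.
\end{proposition}
\begin{proof}
A space of natural transformations is a limit over the twisted arrow category \cite[Proposition 5.1]{GHN}. Passing to path spaces, we find that the map in question is the limit, over the arrows $u\colon S'\to S$ of $\Sm_B$, of the evaluation maps
\[\Iso(u_Y^*\Psi_S,\,u_Y^*g_S^*)\longrightarrow\Iso(u_Y^*\Psi_S(R_S),\,R_{Y_{S'}}),\]
where $u_Y\colon Y_{S'}\to Y_S$ is the base change of $u$. Each of these is an equivalence by Lemma \ref{lem:rigid} for $h=g_Su_Y$.
\end{proof}

\section{Dimensional reduction via charts}

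For an lfp morphism $g\colon Y\to B$, with $\tau$ and $\pi$ as in Theorem \ref{main:dimred}, we put
\[\Phi_g=\tau_!\pi^\varphi[-\dim g]\colon\Dbc(B)\longrightarrow\bD(Y).\]
The aim of this section is the following statement.

\begin{theorem}\label{thm:dimred}
There are canonical isomorphisms $\Phi_g\cong g^*$ and $\tau_*\pi^\varphi\cong g^![-\dim g]$, compatible with smooth base change in $B$. Isomorphisms with this compatibility are unique up to a locally constant function $Y\to R^\times$.
\end{theorem}

After base change to $B^{\cl}$ we may assume that $B$ is classical.

\subsection{Formal properties}

\begin{lemma}\label{lem:formal}
The functors $\Phi$ have the following properties.
\begin{enumerate}
\item[(a)] The $\Phi_{g_S}$, for $S\in\Sm_B$, form a compatible family with limit $\Phi_g$.
\item[(b)] If $a\colon V\to Y$ is smooth, then $a^*\Phi_g\cong\Phi_{ga}$.
\item[(c)] If $h\colon V\to U$ is lfp and $p\colon U\to B$ is smooth, then $\Phi_{ph}\cong\Phi_hp^*$.
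\item[(d)] If $i\colon V\to U$ is an lfp closed immersion, then $\Phi_ii_*\cong\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Theorem \ref{thm:KKPS}(2) and base change for $\tau_!$. The shifts by $\dim(S/B)$ on the source and the target cancel.

In (b) the right arrow of \eqref{eq:corr} is smooth. The left arrow is an isomorphism on classical truncations, because $\bL_{V/Y}[-1]$ has Tor-amplitude $\geq1$. Apply Theorem \ref{thm:KKPS}(3) and base change for $\tau_!$.

For (c) use \eqref{eq:push} and $\gamma_p$. The map $r\colon\T^*[-1](V/B)\to\T^*[-1](V/U)$ is a closed immersion over $V$, being a base change of the zero section of $\T^*(U/B)$. So $r_*=r_!$, and we push forward to $V$.

In (d) the projection $\tau$ is a vector bundle stack of rank $-\dim i$. Since $(\id_V)^\varphi=\id$, the isomorphism $\varepsilon_i$ reads $\pi^\varphi i_*\cong\tau^\dag=\tau^![\dim i]$. Hence $\Phi_ii_*\cong\tau_!\tau^!\cong\id$.
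\end{proof}

\subsection{Closed immersions}

\begin{proposition}\label{prop:closed}
Let $i\colon V\to U$ be an lfp closed immersion of a derived scheme into an affine scheme. Then the composite $\Phi_i\to\Phi_ii_*i^*\cong i^*$ of the unit and Lemma \ref{lem:formal}(d) is invertible.
\end{proposition}
\begin{proof}
Let $j\colon U^\circ\to U$ be the complement of $V$. We have to show that $\Phi_ij_!=0$.

\emph{Step 1: reduction to a zero locus.} Let $I$ be the fiber of $\cO(U)\to\cO(V)$. The module $\rH^0(I)$ is finitely generated because $i$ is lfp. A set of generators gives functions $s_1,\dots,s_m$ on $U$ together with nullhomotopies on $V$. So $i$ factors through the derived zero locus $Z$ of $s=(s_1,\dots,s_m)$. As we took generators, the fiber of $\cO(Z)\to\cO(V)$ lies in degrees $\leq-1$. Hence $V^{\cl}=Z^{\cl}$, and $\bL_{V/Z}$ has Tor-amplitude $\leq-2$ by \cite[Corollary 7.4.3.2]{HA}.

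Consider \eqref{eq:corr} for $V\to Z\to U$. Its right arrow is an isomorphism on classical truncations. Its left arrow is a torsor under the vector bundle stack of $\bL_{V/Z}[-2]$. By Theorem \ref{thm:KKPS}(3) and homotopy invariance, the functors $\Phi$ for $V\to U$ and $Z\to U$ agree up to a shift. So we may assume that $V=Z$.

\emph{Step 2: a critical chart.} Let $q\colon U\times\bA^m\to U$ be the projection and put $f(u,\xi)=\sum_l s_l(u)\xi_l$. Then
\[\T^*[-1](Z/U)\cong\R\Crit_{U\times\bA^m/U}(f)\]
as symplectic fibrations. Indeed, both sides are pulled back from the case $U=\bA^m$, $s=\id$. An exact $(-1)$-shifted symplectic structure over $\bA^m$ is determined by its moment map, viewed as an exact Lagrangian \cite[Corollary 3.1.3]{Park}. For both sides this is the fiber $\T^*_0\bA^m\subset\T^*\bA^m$ with zero primitive. The two orientations have the same parity, so they are isomorphic because this fiber is simply connected.

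By Theorem \ref{thm:KKPS}(1), $\Phi_i$ is now a shift of $i^*q_!\varphi_fq^*$. By Verdier duality it suffices to show that $q_*\varphi_fq^*j_*=0$.

\emph{Step 3: the vanishing.} Let $z$ be the zero section of $q$, and $k$ the inclusion of $\{\Re f\leq0\}$. For $\cF\in\Dbc(U)$ the complexes $\varphi_fq^*\cF$ and $k_*k^!q^*\cF$ are conic for the scaling of $\xi$ by $\R_{>0}$. On conic complexes $q_*\cong z^*$ \cite[Proposition 3.7.5]{KS}. Since $f$ vanishes on the zero section,
\[q_*\varphi_fq^*\cF\cong z^*\varphi_fq^*\cF=z^*k_*k^!q^*\cF\cong q_*k_*k^!q^*\cF.\]
The same holds over $U^\circ$. Each of the four functors in the last expression commutes with $*$-pushforward from the part over $U^\circ$. So for $\cG\in\Dbc(U^\circ)$ we get $q_*\varphi_fq^*j_*\cG\cong j_*(q_*\varphi_fq^*\cG)$. Finally, $(q,f)\colon U^\circ\times\bA^m\to U^\circ\times\bA^1$ is smooth, and therefore $\varphi_fq^*\cG=0$.
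\end{proof}

\subsection{Charts}

\begin{definition}
A \defterm{chart} $C=(V,U)$ for $g$ is a commutative square
\[\begin{tikzcd}
V\ar[r,"i"]\ar[d,"a"']&U\ar[d,"p"]\\
Y\ar[r,"g"]&B,
\end{tikzcd}\]
where $U$ is an affine scheme, $i$ is a closed immersion, and $a$ and $p$ are smooth of constant relative dimension. It has \defterm{size $n$} if $\dim a=n$ and $\dim p=2n$. A morphism of charts $(V',U')\to(V,U)$ is \defterm{\'etale} if $U'\to U$ is \'etale and $V'\to V\times_UU'$ is an isomorphism.
\end{definition}

The morphism $i$ is lfp, since $V$ and $U$ are lfp over $B$. Every point of $Y$ lifts to a chart: choose $S\in\Sm_B$ and an affine $V$ smooth over $Y_S$ through that point, and embed $V$ in $U=S\times\bA^l$.

The product of a chart with a linear inclusion $\bA^b\subset\bA^{b+c}$ is again a chart. This adds $(b,b+c)$ to $(\dim a,\dim p)$, so any chart can be enlarged to size $n$ for all large $n$. Let $Y_n\subset Y$ be the open substack covered by the charts of size $n\geq0$. Then
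\begin{equation}\label{eq:exhaust}
Y_0\subset Y_1\subset Y_2\subset\cdots,\qquad Y=\bigcup_nY_n.
\end{equation}

Lemma \ref{lem:formal}(b), (c) and Proposition \ref{prop:closed} attach to a chart $C$ the isomorphism
\begin{equation}\label{eq:rho}
\rho_C\colon\ a^*\Phi_g\cong\Phi_{ga}=\Phi_{pi}\cong\Phi_ip^*\cong i^*p^*=a^*g^*.
\end{equation}

\begin{lemma}\label{lem:etale}
If $(e,f)\colon(V',U')\to(V,U)$ is an \'etale morphism of charts $C'\to C$, then $\rho_{C'}=e^*\rho_C$.
\end{lemma}
\begin{proof}
Identify $e^*\Phi_{ga}$ with $\Phi_{ga'}$ by Lemma \ref{lem:formal}(b), and $e^*\Phi_i$ with $\Phi_{i'}f^*$ by Lemma \ref{lem:formal}(a). The three isomorphisms in \eqref{eq:rho} come from Theorem \ref{thm:KKPS}(3), from $\gamma_p$, and from $\varepsilon_i$. The three assertions of Theorem \ref{thm:KKPS}(5) say that these restrict to their counterparts for $C'$. The other ingredients are units, counits and base change maps of the six operations, and the identifications of orientations in Section \ref{sect:cotangent}. All of them commute with \'etale localization.
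\end{proof}

The next lemma is the geometric core of the proof.

\begin{lemma}\label{lem:slice}
Let $C_1=(V_1,U_1)$ and $C_2=(V_2,U_2)$ be charts of the same size, and let $x$ be a point of $V_1\times_YV_2$. There is a chart $C=(V,U)$ with \'etale morphisms $C\to C_1$ and $C\to C_2$ such that the image of $V\to V_1\times_YV_2$ contains $x$.
\end{lemma}
\begin{proof}
Choose a chart $(V',U')$ for the morphism $V_1\times_YV_2\to U_1\times_BU_2$, with a point $v\in V'$ over $x$. Let $u\in U'$ be the image of $v$. Since the sizes agree, the two smooth maps $V'\to V_\nu$ $(\nu=1,2)$ have the same relative dimension $b$, and the two smooth maps $U'\to U_\nu$ have the same relative dimension $c$. We cut down $V'$ and then $U'$. Below, $T$ denotes the Zariski tangent space of the classical truncation at $v$, $u$ or their images. We use twice that two subspaces of equal dimension in a finite-dimensional vector space have a common complement.

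Let $H\subset TV'$ be a common complement to the kernels of $TV'\to TV_\nu$. Choose $b$ functions on $V'$ that vanish at $v$ and whose differentials cut out $H$. Let $V$ be their derived zero locus. The maps $V'\to V_\nu\times\bA^b$ are \'etale at $v$, hence so are the maps $V\to V_\nu$.

Let $N_\nu$ be the kernel of $TU'\to TU_\nu$. The subspace $H=TV\subset TU'$ meets $N_\nu$ trivially, because $H\cong TV_\nu\subset TU_\nu$. Working in $TU'/H$, we find a common complement $H'$ to $N_1$ and $N_2$ that contains $H$. Every covector annihilating $H$ is the differential of a function on $U'$ that vanishes on $V^{\cl}$. Choose $c$ such functions whose differentials cut out $H'$, and let $U$ be their derived zero locus. As before, the maps $U\to U_\nu$ are \'etale at $u$. The chosen functions are zero in $\rH^0(\cO(V))$, so a choice of nullhomotopies lifts $V\to U'$ to a closed immersion $V\to U$.

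The maps $V\to V_\nu\times_{U_\nu}U$ are closed immersions that are \'etale at $v$, so they are isomorphisms near $v$. It remains to replace $U$ by a small affine neighborhood of $u$, and $V$ by its preimage.
\end{proof}

\subsection{Gluing}

By \eqref{eq:rho} the complex $L=\Phi_g(R_B)$ is a local system of rank one in degree zero. Each chart gives a trivialization $t_C=\rho_C(R_B)\colon a^*L\cong R_V$.

\begin{proposition}\label{prop:trivial}
The $t_C$, for $C$ of size $n$, descend to a trivialization $t_n$ of $L|_{Y_n}$. Consequently $L$ is trivial.
\end{proposition}
\begin{proof}
Let $C_1$ and $C_2$ be charts of size $n$, possibly equal, and let $x$ be a point of $V_1\times_YV_2$. Take $C$ as in Lemma \ref{lem:slice}. By Lemma \ref{lem:etale}, both $t_{C_1}$ and $t_{C_2}$ pull back to $t_C$ on $V$. So their pullbacks to $V_1\times_YV_2$ agree at $x$. As $x$ is arbitrary, they agree, and descent gives $t_n$.

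For the second claim assume that $Y$ is connected and fix a point $y$. For large $n$ let $Y_n'$ be the connected component of $y$ in $Y_n$. By \eqref{eq:exhaust} the union of the $Y'_n$ is open and closed, so it is $Y$. The ratio $t_{n+1}/t_n$ is constant on $Y'_n$. After rescaling one at a time, the trivializations $t_n|_{Y'_n}$ therefore glue.
\end{proof}

This already suffices for the existence of the isomorphisms in Theorem \ref{thm:dimred}. To make them canonical we observe that the rescaling can be done uniformly.

\begin{lemma}\label{lem:normalize}
There are constants $c(d,n)\in R^\times$, independent of $g$, such that $t_{n+1}=c(\dim g,n)\,t_n$ on $Y_n$.
\end{lemma}
\begin{proof}
Consider the charts $P_0=(\pt,\pt)$ and $P_1=(\bA^1,\bA^2)$ of $\id_\pt$. The trivializations $t_{P_0}$ and $t_{P_1}$ are elements of $R^\times$. The Thom--Sebastiani isomorphism for $g\times\id_\pt=g$ gives an automorphism $\theta$ of $L$. Let $C$ be a chart of size $n$. Applying Theorem \ref{thm:KKPS}(6) to the three isomorphisms in \eqref{eq:rho} gives
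\[t_{C\times P_\nu}\circ\theta=\pm\,t_C\boxtimes t_{P_\nu}\qquad(\nu=0,1).\]
The sign comes from reordering shifts and determinant lines and from the constants of Section \ref{sect:cotangent}. So it depends only on $\dim g$, $n$ and $\nu$. The chart $C\times P_\nu$ has size $n+\nu$, and dividing one identity by the other proves the claim.
\end{proof}

The constants are unique, since lfp closed immersions of every relative dimension $d\in\Z$ exist. The trivializations $t_n/\prod_{l=0}^{n-1}c(\dim g,l)$ glue to the \defterm{canonical trivialization} of $L$.

\begin{proof}[Proof of Theorem \ref{thm:dimred}]
By Lemma \ref{lem:formal}(a) the $\Phi_{g_S}$ form a compatible family. By \eqref{eq:rho}, applied to $g_S$, each of them is smooth locally isomorphic to $g_S^*$. Proposition \ref{prop:rigid} turns the canonical trivialization of $L$ into an isomorphism $\Phi_g\cong g^*$, and it also gives the uniqueness statement.

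For the second isomorphism put $\widetilde\pi^\varphi=\bbD\pi^\varphi\bbD$. Verdier duality commutes with $\dag$-pullbacks, closed pushforwards, $\phi_f$ and $\boxtimes$. So the functors $\widetilde\pi^\varphi$ also satisfy Theorem \ref{thm:KKPS}, which is all that we have used about $\pi^\varphi$. Hence $\tau_!\widetilde\pi^\varphi\cong g^*[\dim g]$, and
\[\tau_*\pi^\varphi\cong\bbD\,\tau_!\widetilde\pi^\varphi\,\bbD\cong g^![-\dim g].\qedhere\]
\end{proof}

\begin{remark}
The isomorphism $\tau_!\pi^\varphi\cong g^*[\dim g]$ extends to all of $\bD(B)$. Indeed, both sides preserve colimits, so one can pass to ind-objects over each $S\in\Sm_B$ before taking the limit.
\end{remark}

\section{Period sheaves}\label{sect:period}

We now prove Theorem \ref{main:period}. This section is independent of the previous two.

\subsection{Setup}

We follow the definitions of \cite[Section 5]{KKPS2}. Let $G$, $M$ and $\Sigma$ be as in Theorem \ref{main:period}, and let $\cO(1)$ be the tautological line bundle on $\B\Gm$. On $[M/(G\times\Gm)]$ the symplectic form takes values in $\cO(-2)$. It is exact, with primitive given by contraction with the $\Gm$-action. The vector bundle $E=\T_M\otimes\cO(1)$ is symplectic, so it has even rank and trivialized determinant.

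Let $X=\Bun^M_G(\Sigma)$ be the derived stack of maps $\Sigma\to[M/(G\times\Gm)]$ together with an identification of the pullback of $\cO(1)$ with $K_\Sigma^{-1/2}$. It is algebraic by \cite[Theorem 1.2]{HR}. Write $\ev\colon X\times\Sigma\to[M/(G\times\Gm)]$ for the universal map. The projection $\pi\colon X\to\Bun_G(\Sigma)$ is the Weil restriction along $\Sigma$ of a family with an exact $K_\Sigma$-valued symplectic form. Such a Weil restriction has a relative exact $(-1)$-shifted symplectic structure, by the AKSZ construction \cite[Proposition 2.20 and Theorem 2.34]{CS}. The relative tangent complex of $\pi$ is
\begin{equation}\label{eq:tangent}
\R\Gamma(\Sigma,\ev^*\T_M)=\R\Gamma(\Sigma,\ev^*E\otimes K_\Sigma^{1/2}).
\end{equation}

We regard the Chern class $c_l$ as a point of the space $|\R\Gamma_\et(-,\mu_2^{\otimes l})[2l]|$, and we put $h=c_1(\cO(1))$. By the Gysin sequence of the $\Gm$-torsor $[M/G]\to[M/(G\times\Gm)]$, a nullhomotopy of $c_2(E)$ on $[M/G]$ gives a path $c_2(E)\sim\alpha h$. A further nullhomotopy of $\alpha$ on $[M/G]$ gives a path $c_2(E)\sim\beta h^2$. An \defterm{anomaly trivialization} is one of the following:
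\begin{enumerate}
\item a nullhomotopy of $c_2(E)$;
\item a nullhomotopy of $c_2(E)$ on $[M/G]$, and a square root of $K_\Sigma^{1/2}$;
\item nullhomotopies of $c_2(E)$ and of $\alpha$ on $[M/G]$, and a nullhomotopy of $c_1(K_\Sigma^{1/2})^2$.
\end{enumerate}
Since $\ev^*h=c_1(K_\Sigma^{-1/2})$, each of these gives a nullhomotopy of $c_2(\ev^*E)$. This is all that we will use.

\subsection{The determinant of cohomology}

For a vector bundle $W$ on $T\times\Sigma$ let $\cD(W)$ be the line bundle $\det\R\Gamma(\Sigma,W\otimes K_\Sigma^{1/2})^{-1}$ on $T$. On the level of cohomology classes, the next statement is a classical case of the Grothendieck--Riemann--Roch formula.

\begin{proposition}\label{prop:RR}
If $W$ has even rank $N$ and trivialized determinant, there is a canonical path
\[c_1(\cD(W))\sim\int_\Sigma c_2(W)\quad\text{in}\quad|\R\Gamma_\et(T,\mu_2)[2]|,\]
natural in $T$ and $W$.
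\end{proposition}
\begin{proof}
We may assume that $N\geq2$. It suffices to treat the universal bundle over $\cB=\Bun_{\SL_N}(\Sigma)$. This stack has the homotopy type of the space of continuous maps $\Sigma\to\B\mathrm{SU}(N)$ \cite{AB,Teleman}. The space $\B\mathrm{SU}(N)$ is $3$-connected with $\pi_4=\Z$. Hence $\cB$ is connected and simply connected, with $\pi_2(\cB)=\rH^2(\Sigma;\Z)=\Z$. In particular, $\rH^2(\cB;\Z)\cong\Z$ and $\rH^1(\cB;\mu_2)=0$.

We compare the two integral classes on one family. Take a point $x\in\Sigma$, the line bundle $A=\cO(1)\boxtimes\cO(x)$ on $\bP^1\times\Sigma$, and $W=A\oplus A^{-1}\oplus\cO^{N-2}$. Then $c_2(W)=-c_1(A)^2$ has degree $-2$. Since $\chi(K_\Sigma^{1/2}(\pm x))=\pm1$, we also have $\cD(W)\cong\cO(-2)$. The map $\rH^2(\cB;\Z)\to\rH^2(\bP^1;\Z)$ is thus nonzero, hence injective, and the two classes agree on $\cB$. Reducing modulo $2$ and comparing singular with \'etale cohomology, we see that a path exists.

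The space of paths is a torsor under $|\R\Gamma_\et(\cB,\mu_2)[1]|$. As $\cB$ is connected and $\rH^1(\cB;\mu_2)=0$, restriction to the trivial bundle $\pt\to\cB$ is an equivalence on spaces of paths. At that point both sides are canonically null. Indeed, the bundle is trivial, and $\cD(\cO^N)$ is the square of $\cD(\cO)^{N/2}$. This singles out a path.
\end{proof}

\subsection{Induction functors}

Let $\bD_{\Nilp}(\Bun_G(\Sigma))\subset\bD(\Bun_G(\Sigma))$ consist of the complexes with microsupport in the global nilpotent cone. By \cite[Theorem 3.2.2]{AGKRRV}, the pairing $\R\Gamma_c(-\otimes-)$ identifies this $\infty$-category with its dual among presentable stable $R$-linear $\infty$-categories.

\begin{theorem}\label{thm:period}
An anomaly trivialization determines an orientation of $\pi\colon\Bun_G^M(\Sigma)\to\Bun_G(\Sigma)$. For this orientation there is a unique colimit-preserving functor $\ind_M^{G_1\to G_2}\colon\bD_{\Nilp}(\Bun_{G_1}(\Sigma))\to\bD_{\Nilp}(\Bun_{G_2}(\Sigma))$ equipped with a natural isomorphism
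\[\R\Gamma_c\big(\Bun_{G_2}(\Sigma),\ind_M^{G_1\to G_2}(\cF_1)\otimes\cF_2\big)\cong\R\Gamma_c\big(\Bun_G^M(\Sigma),\pi^\varphi(\cF_1\boxtimes\cF_2)\big)[\dim\Bun_{G_2}(\Sigma)].\]
\end{theorem}
\begin{proof}
By \eqref{eq:tangent}, the relative cotangent complex of $\pi$ has rank $0$ and determinant $\cD(\ev^*E)$. The nullhomotopy of $c_2(\ev^*E)$ and Proposition \ref{prop:RR} give a nullhomotopy of $c_1(\cD(\ev^*E))$. By the Kummer sequence this is a square root of $\cD(\ev^*E)$. Placed in even degree, it is the required orientation.

The perverse pullback extends to a colimit-preserving functor on $\bD$ \cite{KKPS1}. So the right-hand side of the formula is $R$-linear and preserves colimits in each variable. The self-duality of $\bD_{\Nilp}(\Bun_{G_2}(\Sigma))$ now gives the existence and uniqueness of $\ind_M^{G_1\to G_2}$.
\end{proof}

\end{document}
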